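\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bh}{\mathbf h}
\newcommand{\bi}{\mathbf i}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\e}{\varepsilon}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}
\newcommand{\prim}{\mathrm{prim}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Prescribed Hodge numbers in even weight]{Projective manifolds with prescribed Hodge numbers in even weight}
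\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic problem of Hodge theory asks: \emph{Which numbers occur as the Hodge numbers of a cohomology group of a smooth projective variety?} To be precise, fix a weight $k\ge1$ and a \emph{Hodge vector}
\[
  \bh \ = \ (h^{k,0},h^{k-1,1},\ldots,h^{0,k})\,,\qquad
  0\le h^{p,q}=h^{q,p}\in\bZ\,.
\]
A smooth complex projective variety $X$ of dimension at least $k$ carries two natural Hodge structures of weight $k$, and so the problem has two forms. We say that $X$ \emph{realizes} $\bh$ if $H^k(X,\bQ)$ has Hodge numbers $\bh$. We say that $X$ \emph{primitively realizes} $\bh$ if the polarized Hodge structure $H^k(X,\bQ)_\prim$ has Hodge numbers $\bh$. The primitive Hodge numbers are $h^{p,q}(X)-h^{p-1,q-1}(X)$, so they do not depend on the polarization. Classical Hodge theory imposes no condition in the second form of the problem. In the first form it imposes just one: if $k=2m$, then the $m$--th power of an ample class forces $h^{m,m}\ge1$.

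The question is part of the construction problem discussed by Simpson \cite{Sim04}. Arapura \cite{Ara16} showed that every $\bh$ belongs to a Hodge \emph{substructure} of the cohomology of some variety, and Paulsen and Schreieder \cite{PS19} showed that a whole Hodge diamond may be prescribed modulo an integer. The main result on exact realization is due to Schreieder \cite[Theorem 1]{Sch15}. He proved that $\bh$ is realized in every dimension greater than $k$ if $k$ is odd, or if $k=2m$ and
\begin{equation}\label{E:Sch}
  h^{m,m} \ \ge \ m\left\lfloor\frac{m+3}{2}\right\rfloor
  + \left\lfloor\frac m2\right\rfloor^2 .
\end{equation}
In weights $4$, $6$, $8$ and $10$ the right--hand side is $5$, $10$, $16$ and $24$. In weight two he reached the optimal condition $h^{1,1}\ge1$, and he left the optimal condition for $m\ge2$ open, cf.~\cite[\S1.1]{Sch15}.

We will show that the quadratic bound \eqref{E:Sch} may be replaced by the constant $2$, and that it may be replaced by $1$ through weight eight. We will also solve the primitive form of the problem in all weights.

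\subsection{Full cohomology}

The main result is

\begin{theorem}\label{T:two}
Let $\bh$ be a Hodge vector of even weight $k=2m\ge2$ with $h^{m,m}\ge2$. Then for every $N>k$ there is a smooth complex projective variety of dimension $N$ that realizes $\bh$.
\end{theorem}

\noindent The proof is in Section \ref{S:two}. The hypothesis $N>k$ cannot be dropped, since every K\"ahler surface has $h^{1,1}>h^{2,0}$, cf.~\cite[\S1.3]{Sch15}.

The only value excluded by Theorem \ref{T:two} is $h^{m,m}=1$. By the hard Lefschetz theorem it forces $h^{j,j}(X)=1$ for all $j\le m$, and in particular $X$ must have Picard number one. In low weight this value is also attained.

\begin{theorem}\label{T:one}
Let $\bh$ be a Hodge vector of weight $k=2m\in\{2,4,6,8\}$, and let $N>k$. Then $\bh$ is realized by a smooth complex projective variety of dimension $N$ if and only if $h^{m,m}\ge1$.
\end{theorem}

\noindent See Section \ref{S:one} for the proof; the case $k=2$ is Schreieder's. For example, there is a sevenfold whose $H^6$ has Hodge numbers $(0,0,1,1,1,0,0)$. We do \emph{not} decide the case $h^{m,m}=1$ with $m\ge5$. It is the one case of the problem that remains, and Remark \ref{R:ten} explains where our argument stops.

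\subsection{Primitive cohomology}

For polarized Hodge structures there is no exceptional case.

\begin{theorem}\label{T:prim}
Let $\bh$ be any Hodge vector of any weight $k\ge1$. Then for every $N>k$ there is a smooth complex projective variety of dimension $N$ that primitively realizes $\bh$.
\end{theorem}

\noindent As a homogeneous complex manifold, a period domain depends only on its Hodge numbers. So the theorem says:
\begin{quote}
\emph{Every period domain is the period domain of a primitive cohomology group of a smooth projective variety.}
\end{quote}
Section \ref{S:prim} contains the proof. The substance lies in even weight; the short argument for odd weight is included for completeness.

\subsection{The construction}

As in \cite{Sch15}, the classes of type $(p,q)$ will be found in the cohomology of products of curves, as invariants of finite groups. The difficulty is to avoid creating classes of type $(m,m)$ along with them. Each factor of a product brings its own ample class. The Godeaux--Serre construction, which makes a group action free, normally brings another. The monomials in these classes then accumulate in $H^{m,m}$.

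In Section \ref{S:tools} we use a projective join to identify the ample classes of the factors and to make the action free. This requires the factors to have dimension greater than $k$. A curve $C$ can be traded for such a factor $C^n$, because the point classes of $C^n$ generate only one symmetric class in each even degree. However, a class of type $(p,q)$ must survive the symmetrization. To arrange this we place elliptic curves on the edges of a rooted tree, and let the class run along the paths from the root to the leaves. This is the induction of Section \ref{S:blocks}. The resulting classes are not invariant under the symmetries of the tree, but they pair with the $H^1$ of a single auxiliary curve to give exactly one conjugate pair of invariants. The same curve serves for all the types $(p,q)$ at once. Its point class accounts for the second class of type $(m,m)$ in Theorem \ref{T:two}.

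\subsection{Notation}

\begin{itemize}
\item[$\circ$] A \emph{variety} is smooth, connected and projective over $\bC$, unless we say otherwise. A \emph{curve} is a variety of dimension one.
\item[$\circ$] Cohomology has rational coefficients, and $\bQ(-j)$ is the Hodge structure of rank one and type $(j,j)$.
\item[$\circ$] A \emph{polarization} of $Y$ is a positive rational multiple $\eta\in H^2(Y)$ of an ample class. We set $P(Y)=H^*(Y)/\eta H^*(Y)$, with graded pieces $P^j(Y)$.
\item[$\circ$] Group actions need not be faithful. An action on a polarized variety always preserves the polarization.
\item[$\circ$] $\fS_n$ and $\fA_n$ are the symmetric and alternating groups, and $G\wr\fS_n=G^n\rtimes\fS_n$. If $G$ acts on a variety $Y$ or on a vector space $B$, then $G\wr\fS_n$ acts on $Y^n$ or on $B^{\op n}$.
\item[$\circ$] $\mu=\{\pm1,\pm\bi\}$, and $E=\bC/\bZ[\bi]$ is the elliptic curve on which $\mu$ acts by multiplication. The group $\mu$ acts trivially on $H^0(E)$ and $H^2(E)$. It acts on $H^{1,0}(E)$ and $H^{0,1}(E)$ by its two characters of order four.
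\item[$\circ$] $n\ge5$ is a fixed integer with $n\equiv1$ mod $4$. In the proofs of the theorems we take $n\ge N$.
\item[$\circ$] $A\approx B$ denotes an isomorphism of graded Hodge structures \emph{in degrees less than $n$}, equivariant for the groups that act.
\end{itemize}

\section{Joins and covers of the line}\label{S:tools}

\subsection{Lefschetz theorems}

Let $(Y,\eta)$ be a polarized variety. The hard Lefschetz theorem gives, for $j\le\dim Y$,
\begin{equation}\label{E:HL}
  H^j(Y) \ = \ \bigoplus_{a\ge0}\eta^a\,H^{j-2a}(Y)_\prim
  \ \simeq \ \bigoplus_{a\ge0}P^{j-2a}(Y)(-a)\,.
\end{equation}
This is equivariant for any group acting on $(Y,\eta)$.

We also need the hyperplane theorem of Goresky and MacPherson \cite[Part II, \S1.2]{GM88}, in the following case.

\begin{theorem}[Goresky--MacPherson]\label{T:GM}
Let $U$ be a smooth connected quasi--projective variety, and let $\phi:U\to\bP^e$ be a morphism with finite fibres. If $\Lambda\subset\bP^e$ is a general linear subspace of codimension $c<\dim U$, then the pair $(U,\phi^{-1}\Lambda)$ is $(\dim U-c)$--connected. In particular, the restriction $H^j(U)\to H^j(\phi^{-1}\Lambda)$ is an isomorphism for $j<\dim U-c$.
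\end{theorem}

\subsection{The equivariant join}

Let $(Y_1,\eta_1),\ldots,(Y_r,\eta_r)$ be polarized varieties, with $r\ge1$. Suppose that a finite group $\Gamma$ acts on the disjoint union $\bigsqcup Y_a$ and preserves the class $(\eta_1,\ldots,\eta_r)$. The components may be permuted. Then $\Gamma$ acts on
\[
  Z \ = \ Y_1\times\cdots\times Y_r\,.
\]
It permutes the classes $\eta_a\in H^2(Z)$, and so it acts on
\[
  P(Y_1)\ot\cdots\ot P(Y_r) \ = \ H^*(Z)/(\eta_1,\ldots,\eta_r)\,.
\]

The next proposition combines two known devices. One is the join, as used in Deligne's approach to the connectedness theorem \cite[\S\S3, 9]{FL81}. The other is the Godeaux--Serre construction \cite{Ser58}, cf.~\cite[\S2]{Sch15}.

\begin{proposition}\label{P:join}
Assume that $\dim Y_a\ge n$ for all $a$. Then there is a polarized variety $(W,\eta)$ of dimension $n$, with a free action of $\Gamma$, such that
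\begin{align}
  H^*(W) \ &\approx \ H^*(Z)/(\eta_2-\eta_1,\ldots,\eta_r-\eta_1)\,,\label{E:joinH}\\
  P(W) \ &\approx \ P(Y_1)\ot\cdots\ot P(Y_r)\,.\label{E:joinP}
\end{align}
\end{proposition}

\noindent We call $W$ a \emph{join} of the $Y_a$. The case $r=1$ is already useful, since $X=W/\Gamma$ is smooth:
\begin{equation}\label{E:free}
\begin{array}{c}
\hbox{\emph{If $\Gamma$ acts on a variety $Z$ of dimension at least $n$, then}}\\
\hbox{\emph{there is a variety $X$ of dimension $n$ with $H^*(X)\approx H^*(Z)^\Gamma$.}}
\end{array}
\end{equation}
(An invariant polarization of $Z$ is obtained by averaging.)

\begin{proof}
\emph{Step 1: the ambient space.} Choose a very ample line bundle $L'$ on $\bigsqcup Y_a$ whose class is a multiple of $(\eta_1,\ldots,\eta_r)$. Then $L=\bigotimes_{\gamma\in\Gamma}\gamma^*L'$ is very ample and $\Gamma$--linearized. After rescaling all the $\eta_a$ by a common factor, we may assume that $c_1(L|_{Y_a})=\eta_a$. Let
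\[
  \widehat Y_a \ \subset \ V_a \ = \ H^0(Y_a,L)^*
\]
be the affine cone over $Y_a$. Let $V_0$ be the sum of $n+1$ copies of the regular representation of $\Gamma$. Then $\Gamma$ acts linearly on $V_0\op V_1\op\cdots\op V_r$. It preserves the irreducible, possibly singular, projective variety
\[
  J \ = \ \bP\big(V_0\times\widehat Y_1\times\cdots\times\widehat Y_r\big)\,.
\]
Write the points of $J$ as $[v:y_1:\cdots:y_r]$. Let $U\subset J$ be the open set on which every $y_a$ is nonzero. It is smooth, and the equivariant projection $U\to Z$ factors as
\[
  U \ \longrightarrow \ T=\Big(\prod_{a=1}^r(\widehat Y_a\smallsetminus0)\Big)\Big/\bC^*
  \ \longrightarrow \ Z\,.
\]
The first map is a vector bundle. The second is a principal $(\bC^*)^{r-1}$--bundle whose Chern classes are, up to sign, the $\eta_a-\eta_1$ with $a\ge2$. Each $\eta_a$ pulls back to the hyperplane class on $U$.

\smallskip
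\emph{Step 2: the cohomology of $U$.} The Leray spectral sequence of $T\to Z$ has
\[
  E_2^{i,j} \ = \ H^i(Z)\ot{\textstyle\bigwedge^j}\bQ^{r-1}\,,
\]
and $d_2$ is the Koszul differential of the classes $\eta_a-\eta_1$. By \eqref{E:HL} and the K\"unneth formula, $H^*(Z)$ agrees in degrees $\le n$ with a free graded module over $\bQ[\eta_1,\ldots,\eta_r]$. The $\eta_a-\eta_1$ form a regular sequence on such a module. If $j\ge1$ and $i+j<n$, then $i+2\le n$, and therefore $E_3^{i,j}=0$. It follows that pull--back induces an isomorphism
\begin{equation}\label{E:HU}
  H^*(Z)/(\eta_2-\eta_1,\ldots,\eta_r-\eta_1) \ \longrightarrow \ H^*(T)=H^*(U)
\end{equation}
in degrees less than $n$.

\smallskip
\emph{Step 3: a linear section.} The locus $\{y_a=0\}$ has codimension $\dim Y_a+1\ge n+1$ in $J$. If $\gamma\ne1$ fixes $[v:y_1:\cdots:y_r]$, then $\gamma v=\lambda v$ for some $\lambda$ with $\lambda^{|\Gamma|}=1$. Since $\gamma$ is not a scalar in the regular representation, each of these finitely many equations defines a subspace of codimension at least $n+1$ in $V_0$. So the union $\Sigma$ of $J\smallsetminus U$ and the locus of nontrivial stabilizers has codimension at least $n+1$ in $J$.

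Embed $J/\Gamma$ in a projective space $\bP^e$, and let $\phi:J\to\bP^e$ be the resulting finite map. A general linear subspace $\Lambda$ of codimension $\dim J-n$ misses $\phi(\Sigma)$. Thus $W=\phi^{-1}\Lambda$ is projective, it lies in $U$, and $\Gamma$ acts freely on it. By Bertini's theorem it is smooth of dimension $n$. By Theorem \ref{T:GM} it is connected, and $H^j(U)\simeq H^j(W)$ for $j<n$.

Together with \eqref{E:HU}, this shows that pull--back along $W\to Z$ induces the bijection \eqref{E:joinH}. Since $W\to Z$ is an equivariant morphism of projective varieties, the bijection is an equivariant isomorphism of Hodge structures. Let $\eta$ be the hyperplane class of $W\subset J$. It is the pull--back of $\eta_1$, and dividing by it gives \eqref{E:joinP}.
\end{proof}

\subsection{Covers of the line}

We need three facts about curves with a group action. The first is the topological form of the Chevalley--Weil formula.

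\begin{lemma}\label{L:CW}
Let $C\to\bP^1$ be a connected Galois cover with group $G$, unramified outside $\{0,1,\infty\}$, and with local monodromies $g_0,g_1,g_\infty$. For every complex representation $\rho$ of $G$,
\[
  \dim\big(\rho\ot H^1(C,\bC)\big)^G \ = \
  \dim\rho+2\dim\rho^G-\sum_{t=0,1,\infty}\dim\rho^{g_t}\,.
\]
\end{lemma}

\begin{proof}
Divide the sphere into two triangles with vertices $0,1,\infty$, and lift the cells to $C$. The $2$--cochains form two copies of the regular representation, and the $1$--cochains form three. The $0$--cochains form $\bigoplus_t\bC[G/\langle g_t\rangle]$. Now tensor with $\rho$, take invariants, and compute the Euler characteristic.
\end{proof}

The second passes from a group to a wreath product.

\begin{lemma}\label{L:wreath}
Let a finite group $\Gamma$ act on a curve $C$ with $C/\Gamma\simeq\bP^1$, and set $\Gamma'=\Gamma\wr\fS_n$. Then there is a $\Gamma'$--stable curve $C'\subset C^n$ with $C'/\Gamma'\simeq\bP^1$ and the following property. For every Hodge structure $B$ with an action of $\Gamma$ there is an isomorphism, natural in $B$,
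\[
  \big(B^{\op n}\ot H^1(C')\big)^{\Gamma'} \ \simeq \ \big(B\ot H^1(C)\big)^\Gamma\,.
\]
\end{lemma}

\begin{proof}
Let $\pi:C\to\bP^1$ be the quotient map. We have $C^n/\Gamma'=\Sym^n\bP^1=\bP^n$. Let $C'\subset C^n$ be the preimage of a general line $\Lambda\subset\bP^n$. It is smooth by Bertini's theorem and connected by Theorem \ref{T:GM}, and $C'/\Gamma'=\Lambda$.

The line $\Lambda$ is a pencil of divisors of degree $n$ on $\bP^1$ without base points. So for each $c\in C$ exactly one divisor $D\in\Lambda$ contains $\pi(c)$. The fibre over $c$ of the first projection $C'\to C$ consists of the points $(c,c_2,\ldots,c_n)$ with
\[
  \pi(c_2)+\cdots+\pi(c_n) \ = \ D-\pi(c)\,.
\]
This is a single orbit of $\Gamma\wr\fS_{n-1}$. Hence $C'/(\Gamma\wr\fS_{n-1})\simeq C$, equivariantly for the first factor $\Gamma$.

Finally, $B^{\op n}$ is induced from the representation $B$ of $\Gamma\times(\Gamma\wr\fS_{n-1})$ on which the second factor acts trivially. Frobenius reciprocity gives
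\[
  \big(B^{\op n}\ot H^1(C')\big)^{\Gamma'}
  \ \simeq \ \big(B\ot H^1(C')^{\Gamma\wr\fS_{n-1}}\big)^\Gamma
  \ = \ \big(B\ot H^1(C)\big)^\Gamma . \qedhere
\]
\end{proof}

The third merges several curves into one.

\begin{lemma}\label{L:fibre}
For $1\le a\le r$, let a finite group $G_a$ act on a curve $C_a$ with $C_a/G_a\simeq\bP^1$. Then $G=\prod G_a$ acts on a curve $C$ so that $C/\prod_{b\ne a}G_b\simeq C_a$, equivariantly for $G_a$, for every $a$. In particular, $C/G\simeq\bP^1$.
\end{lemma}

\begin{proof}
Identify each quotient with $\bP^1$ in such a way that the branch loci are pairwise disjoint. Let $C$ be the fibre product of the $C_a$ over $\bP^1$. It is smooth, because at most one factor is ramified over any given point.

Let $\overline G_a$ be the image of $G_a$ in $\Aut(C_a)$. Away from the branch points, $C$ is a principal bundle for $\prod\overline G_a$. Its monodromy group surjects onto each factor. That group is also generated by local monodromies, each of which lies in a single factor. It is therefore the whole product, and $C$ is connected. The fibres of $C\to C_a$ are the orbits of $\prod_{b\ne a}G_b$.
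\end{proof}

\section{Building blocks}\label{S:blocks}

\subsection{Definition}

Consider the following data $(Y,C,G,K)$:
\begin{itemize}
\item[$\circ$] a finite group $G$ acting on a curve $C$;
\item[$\circ$] a normal subgroup $K\subset G$ that acts trivially on $C$;
\item[$\circ$] a polarized variety $Y$ of dimension $n$ with an action of $G\times\mu$.
\end{itemize}
We let $\mu$ act trivially on $C$. Set
\[
  A \ = \ \bigoplus_{j<n}P^j(Y)^K \ = \ A_+\op A_-\,,
\]
where $-1\in\mu$ acts on $A_\pm$ by $\pm1$.

\begin{definition}\label{d:block}
Let $1\le d<n$. The data form a \emph{block of degree $d$} if:
\begin{itemize}
\item[(B1)] $C/G\simeq\bP^1$, and $P^j(Y)^G=0$ for $0<j<n$.
\item[(B2)] $A_+$ is concentrated in even degrees, and $A_-$ is concentrated in the degrees $d,d+2,d+4,\ldots$
\item[(B3)] $(A_+^2\ot H^1(C))^{G\times\mu}=0$. If $d\ge2$, then moreover $(A_+^2\ot H^1(C))^{G}=0$.
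\item[(B4)] The weight $d+1$ Hodge structure
\[
  M \ = \ \big(A_-^d\ot H^1(C)\big)^G
\]
has dimension two.
\end{itemize}
\end{definition}

The element $\bi\in\mu$ acts on the rational vector space $M$ with square $-1$. So $M_\bC=\ell\op\bar\ell$ is the sum of two eigenlines, on which $\mu$ acts by its two characters of order four. Each line has a pure Hodge type. We say that the block has \emph{type $(p,q)$} if one of the two lines has type $(p,q)$.

Condition (B3) will be used only for Theorem \ref{T:one}. The goal of this section is

\begin{proposition}\label{P:blocks}
If $p\ge2$, $q\ge0$ and $p+q\le n$, then there is a block of degree $p+q-1$ and type $(p,q)$.
\end{proposition}

\noindent This follows by induction from Lemmas \ref{L:first} and \ref{L:step} below.

\subsection{The first block}

The cover used in the next proof is that of a hypergeometric local system with finite monodromy, cf.~\cite{BH89}. Condition (B3) expresses its rigidity in the sense of \cite{Kat96}. We check directly what we need.

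\begin{lemma}\label{L:first}
There is a block of degree $1$ and type $(2,0)$.
\end{lemma}

\begin{proof}
Let $\fS_{n+1}$ permute $\{0,1,\ldots,n\}$. It is generated by $\sigma=(1\,2\cdots n)$ and $\tau=(0\,1)$, and $\sigma\tau$ is an $(n+1)$--cycle. Let $G\subset\fS_{n+1}\times\mu$ be the subgroup generated by
\[
  g_0=(\sigma,\bi)\,,\qquad g_1=(\tau,1)\,,\qquad g_\infty=(g_0g_1)^{-1}\,.
\]
Since $G$ surjects onto $\fS_{n+1}$, its commutator subgroup is $\fA_{n+1}\times\{1\}$. The Riemann existence theorem provides a connected $G$--cover $C\to\bP^1$, branched over $0,1,\infty$ with these local monodromies. Take $K=\{1\}$ and
\[
  Y \ = \ \{(e_0,\ldots,e_n)\in E^{n+1} : e_0+\cdots+e_n=0\} \ \simeq \ E^n\,,
\]
polarized by the restriction of the product polarization. Fix a sign $\e=\pm1$, to be chosen at the end. Let $(g,\zeta)\in G$ act on $Y$ by the permutation $g$ followed by multiplication by $\zeta^\e$. Let the additional factor $\mu$ act by scalar multiplication.

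Let $V$ be the standard $n$--dimensional representation of $\fS_{n+1}$, and let $\psi:G\to\mu$ be the second projection. According to the sign $\e$, the representation $\rho=H^{1,0}(Y)$ of $G$ is $V\ot\psi$ or its complex conjugate $V\ot\psi^{-1}$.

\smallskip
\emph{Conditions \textup{(B1)} and \textup{(B2)}.} The representations $\bigwedge^aV$, $0\le a\le n$, are the irreducible representations of $\fS_{n+1}$ attached to the hook partitions \cite[\S\S3.2, 4.1]{FH91}. They are self--dual and pairwise distinct, and $\bigwedge^bV\ot\mathrm{sgn}\simeq\bigwedge^{n-b}V$. Therefore
\[
  H^{a,b}(Y)^{\fA_{n+1}} \ \simeq \
  \Hom_{\fS_{n+1}}\big({\textstyle\bigwedge^a}V\,,\
  {\textstyle\bigwedge^b}V\op{\textstyle\bigwedge^{n-b}}V\big)\,.
\]
When $a+b<n$ this space has dimension one if $a=b$, and vanishes otherwise. So in degrees less than $n$ the invariant classes are spanned by the powers of the polarization. This gives (B1). Condition (B2) holds with $d=1$, because $-1$ acts on $H^j(Y)$ by $(-1)^j$.

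\smallskip
\emph{Condition \textup{(B3)}.} The $\mu$--invariant part of $H^2(Y,\bC)$ is $H^{1,1}(Y)=\End(\rho)$. The eigenvalues of $\sigma$ on $V$ are the $n$--th roots of unity. Those of $\sigma\tau$ are the nontrivial $(n+1)$--st roots of unity. Thus $g_0$ and $g_\infty$ each have $n$ distinct eigenvalues on $\rho$, while $g_1$ is a reflection. As $\rho$ is irreducible, Lemma \ref{L:CW} yields
\[
  \dim\big(\End(\rho)\ot H^1(C,\bC)\big)^G
  \ = \ n^2+2-n-\big((n-1)^2+1\big)-n \ = \ 0\,.
\]

\smallskip
\emph{Condition \textup{(B4)} and the type.} Neither $n$ nor $n+1$ is divisible by four. So $g_0$ and $g_\infty$ fix no nonzero vector of $\rho$, and Lemma \ref{L:CW} yields
\[
  \dim\big(\rho\ot H^1(C,\bC)\big)^G \ = \ n-(n-1) \ = \ 1\,.
\]
Call this line $\ell$. It is an eigenline for $\mu$, and $M_\bC=\ell\op\bar\ell$. By complex conjugation, the last formula may be written as
\[
  \dim\big(\rho\ot H^{1,0}(C)\big)^G+\dim\big(\bar\rho\ot H^{1,0}(C)\big)^G \ = \ 1\,.
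\]
Changing $\e$ exchanges $\rho$ and $\bar\rho$, and does not change $C$. Hence $\ell$ has type $(2,0)$ for one of the two signs.
\end{proof}

\subsection{Raising the degree}

\begin{lemma}\label{L:step}
Suppose that there is a block of degree $d$ and type $(p,q)$, and that $d+1<n$. Then there is a block of degree $d+1$ and type $(p+1,q)$, and there is one of degree $d+1$ and type $(p,q+1)$.
\end{lemma}

\begin{proof}
Let $(Y,C,G,K)$ be the given block, with $A$ and $M$ as above.

\smallskip
\emph{Step 1: the new data.} Fix a sign $\e=\pm1$. The group $\Gamma=G\times\mu$ acts on $Y$ and on $C$. We let $(g,\zeta)\in\Gamma$ act on $E$ by $\zeta^\e$. Set
\[
  G' \ = \ \Gamma\wr\fS_n\,,\qquad K' \ = \ (K\times\mu)^n\,.
\]
Let $C'\subset C^n$ be the curve of Lemma \ref{L:wreath}. The subgroup $K'$ is normal in $G'$ and acts trivially on $C'$.

The group $G'$ acts on $(Y\times E)^n=Y^n\times E^n$. Let a new copy $\mu'$ of $\mu$ act trivially on $Y^n$ and by scalar multiplication on $E^n$. This commutes with $G'$. We regard $Y^n\times E^n$ as a product of $n+1$ polarized varieties of dimension $n$. These are the $n$ copies of $Y$, and the single factor $E^n$, polarized by the sum $\theta$ of the pull--backs of the point class of $E$. Let $Y'$ be their join for the group $G'\times\mu'$. By \eqref{E:joinP},
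\begin{equation}\label{E:PY'}
  P(Y') \ \approx \ D^{\ot n}/\theta D^{\ot n}\,,
  \qquad\hbox{where}\quad D=P(Y)\ot H^*(E)\,.
\end{equation}
Here $\Gamma^n$ acts factor by factor, and $\fS_n$ permutes the factors with the usual signs. The class $\theta$ is invariant, so taking invariants commutes with dividing by $\theta$.

\smallskip
\emph{Step 2: condition \textup{(B1)}.} The group $G$ acts trivially on $E$. So (B1) for the given block implies
\[
  D^\Gamma \ \approx \ H^*(E)^\mu \ = \ H^0(E)\op H^2(E)\,.
\]
The $\fS_n$--invariants in the $n$--th tensor power of $H^0(E)\op H^2(E)$ are spanned by the powers of $\theta$. By \eqref{E:PY'} we get $P^j(Y')^{G'}=0$ for $0<j<n$. Lemma \ref{L:wreath} gives $C'/G'\simeq\bP^1$.

\smallskip
\emph{Step 3: condition \textup{(B2)}.} Put $B=(A\ot H^*(E))^\mu$, so that $B\approx D^{K\times\mu}$. The space $A'$ attached to the new data is
\[
  A' \ \approx \ B^{\ot n}/\theta B^{\ot n}\,.
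\]
The eigenspaces of $-1\in\mu'$ on $B$ are
\begin{equation}\label{E:B}
  B_+ \ = \ A^\mu\ot\big(H^0(E)\op H^2(E)\big)\,,\qquad
  B_- \ = \ \big(A_-\ot H^1(E)\big)^\mu\,.
\end{equation}
Since $A^\mu\subset A_+$, the space $B_+$ is concentrated in even degrees, and $B^0_+=\bQ$. The space $B_-$ is concentrated in the degrees $d+1,d+3,\ldots$

Consider a product of homogeneous elements in $B^{\ot n}$, with $t$ factors in $B_-$ and the others in $B_+$. The element $-1\in\mu'$ acts on it by $(-1)^t$. Its degree is at least $t(d+1)$, and is congruent to $t(d+1)$ mod $2$. This proves (B2) with $d+1$ in place of $d$. It also proves two further facts:
\begin{equation}\label{E:low}
  (A')_-^{d+1} \ \simeq \ (B_-^{d+1})^{\op n}\,,\qquad
  (A')_+^2 \ \hbox{ is a quotient of } \ (B_+^2)^{\op n}\,.
\end{equation}
For the first, the odd eigenspace of $B^{\ot n}$ vanishes below degree $d+1$, so dividing by $\theta$ does not affect it in that degree. For the second, a product with $t\ge2$ has degree at least four.

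\smallskip
\emph{Step 4: condition \textup{(B3)}.} By \eqref{E:B} we have $B_+^2=(A_+^2)^\mu\op H^2(E)$. By \eqref{E:low} and Lemma \ref{L:wreath}, the space $((A')^2_+\ot H^1(C'))^{G'}$ is a quotient of
\[
  \big(B_+^2\ot H^1(C)\big)^\Gamma \ = \
  \big(A_+^2\ot H^1(C)\big)^{G\times\mu} \ \op \ H^1(C)^G(-1)\,.
\]
The first summand vanishes by (B3), and the second vanishes because $C/G\simeq\bP^1$. This is the stronger form of (B3), as required in degree $d+1\ge2$.

\smallskip
\emph{Step 5: condition \textup{(B4)} and the type.} Again by \eqref{E:low} and Lemma \ref{L:wreath},
\begin{align*}
  M' \ &\simeq \ \big(B_-^{d+1}\ot H^1(C)\big)^\Gamma\\
     \ &= \ \big(A_-^d\ot H^1(E)\ot H^1(C)\big)^{G\times\mu}
     \ \simeq \ \big(M\ot H^1(E)\big)^\mu\,.
\end{align*}
Write $M_\bC=\ell\op\bar\ell$, where $\ell$ is an eigenline of type $(p,q)$. Exactly one of the lines $H^{1,0}(E)$ and $H^{0,1}(E)$ carries the character of $\mu$ inverse to that of $\ell$. Call it $\omega$. Then
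\[
  M'_\bC \ = \ (\ell\ot\omega)\op(\bar\ell\ot\bar\omega)
\]
has dimension two, and the two summands are the eigenlines of $\mu'$. Changing $\e$ exchanges $\omega$ and $\bar\omega$. So the two signs give the types $(p+1,q)$ and $(p,q+1)$.
\end{proof}

\subsection{Sums of blocks}

When the degree is odd, the Hodge structures $M$ of several blocks can be added without producing cross terms.

\begin{proposition}\label{P:sum}
Let $\bh$ be a Hodge vector of even weight $k=2m$, with $2\le k<n$. There is a finite group $G$, acting on a polarized variety $Y$ of dimension $n$ and on a curve $C$, with the following properties. Set
\[
  R^j \ = \ \big(P^{j-1}(Y)\ot H^1(C)\big)^G\,.
\]
\begin{itemize}
\item[\textup{(a)}] $C/G\simeq\bP^1$, and $P^j(Y)^G=0$ for $0<j<n$.
\item[\textup{(b)}] $R^j=0$ for even $j<k$.
\item[\textup{(c)}] $R^k$ has Hodge numbers $h^{p,q}$ for $p\ne q$, and no part of type $(m,m)$.
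\item[\textup{(d)}] $R^1=0$. If $k\ge4$, then also $R^3=0$.
\end{itemize}
\end{proposition}

\begin{proof}
If $h^{p,q}=0$ for all $p\ne q$, take $Y=\bP^n$, $C=\bP^1$ and $G=\{1\}$. Otherwise, for each $p>q\ge0$ with $p+q=k$, take $h^{p,q}$ copies of a block of type $(p,q)$. These exist by Proposition \ref{P:blocks}, because $p\ge2$. List all these blocks as $(Y_a,C_a,G_a,K_a)$, $1\le a\le r$, with associated spaces $A_a$ and $M_a$. They all have the odd degree $d=k-1$.

Set $G=\prod G_a$ and $K=\prod K_a$. Let $Y$ be the join of the $Y_a$ for the group $G$, and let $C$ be the curve of Lemma \ref{L:fibre}. Then (a) follows from (B1) and \eqref{E:joinP}. The group $K$ acts trivially on the fibre product $C$. So we may replace $P(Y)$ in the definition of $R^j$ by
\[
  P(Y)^K \ \approx \ A_1\ot\cdots\ot A_r\,.
\]

Since $d$ is odd, (B2) says that $(A_a)_-$ is the odd--degree part of $A_a$, and that it vanishes below degree $d$. Hence $P^j(Y)^K=0$ for odd $j<d$, which gives (b). For the same reason $P^d(Y)^K=\bigoplus_aA_a^d$. The group $G$ acts on $A_a$ through $G_a$, so Lemma \ref{L:fibre} gives
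\[
  R^k \ \simeq \ \bigoplus_a\big(A_a^d\ot H^1(C_a)\big)^{G_a} \ = \ \bigoplus_aM_a\,.
\]
This is (c).

Finally, $R^1=H^1(C)^G=0$. If $k\ge4$, then $d\ge3$ and every $A_a^1$ vanishes. So $P^2(Y)^K=\bigoplus_a(A_a)_+^2$, and
\[
  R^3 \ \simeq \ \bigoplus_a\big((A_a)^2_+\ot H^1(C_a)\big)^{G_a} \ = \ 0
\]
by (B3).
\end{proof}

\section{Varieties with prescribed Hodge numbers}

Given $N>k$, we choose $n\ge N$. It suffices to construct varieties of dimension $n$. Indeed, a general linear section of dimension $N$ has the same Hodge structures in degrees less than $N$.

We will adjust $h^{m,m}$ by blowing up. If $\widetilde X$ is the blow--up of $X$ along a smooth subvariety $S$ of codimension $c$, then \cite[Theorem 7.31]{Voi02}
\begin{equation}\label{E:blowup}
  H^j(\widetilde X) \ \simeq \ H^j(X) \ \op \ \bigoplus_{a=1}^{c-1}H^{j-2a}(S)(-a)\,.
\end{equation}
In particular, blowing up a point adds one to $h^{j,j}$ for $0<j<n$, and changes no other Hodge number.

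\subsection{The case $h^{m,m}\ge2$}\label{S:two}

Theorem \ref{T:two} follows, on blowing up $h^{m,m}-2$ points, from a more precise statement.

\begin{theorem}\label{T:two'}
Let $\bh$ be a Hodge vector of weight $k=2m$, with $2\le k<n$ and $h^{m,m}=2$. Then $\bh$ is realized by a variety $X$ of dimension $n$ such that
\[
  H^{2j}(X) \ \simeq \ \bQ(-j)^{\op2}\qquad\hbox{for } 0<j<m\,.
\]
\end{theorem}

\begin{proof}
Take $Y$, $C$ and $G$ from Proposition \ref{P:sum}. By \eqref{E:free} there is a variety $X$ of dimension $n$ with $H^*(X)\approx H^*(Y\times C)^G$. For $0<j\le m$ the K\"unneth formula gives
\[
  H^{2j}(X) \ \simeq \ H^{2j}(Y)^G \ \op \ H^{2j-2}(Y)^G(-1)
  \ \op \ \big(H^{2j-1}(Y)\ot H^1(C)\big)^G\,.
\]
By \eqref{E:HL} and part (a) of the proposition, each of the first two summands is $\bQ(-j)$. By \eqref{E:HL} the third is $\bigoplus_{a\ge0}R^{2j-2a}(-a)$. By part (b) it vanishes if $j<m$, and equals $R^k$ if $j=m$. Part (c) completes the proof.
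\end{proof}

\subsection{The case $h^{m,m}=1$}\label{S:one}

To remove the point class of $C$ we take one more join, with $C^n$ as a factor.

\begin{proof}[Proof of Theorem \ref{T:one}]
We have noted that $h^{m,m}\ge1$ is necessary. By Theorem \ref{T:two} we may assume that $h^{m,m}=1$.

Take $Y$, $C$ and $G$ from Proposition \ref{P:sum}, and let $\Gamma=G\wr\fS_n$ act on $(Y\times C)^n=Y^n\times C^n$. Let $x\in H^2(C)$ be the point class. Polarize $C^n$ by the sum $\theta$ of the $n$ pull--backs of $x$. Let $W$ be the join of the $n$ copies of $Y$ and the single factor $C^n$, and set $X=W/\Gamma$. By \eqref{E:joinP},
\[
  P(W)^\Gamma \ \approx \ S/\theta S\,,\qquad\hbox{where}\quad
  S=(F^{\ot n})^{\fS_n}\,,\quad F=\big(P(Y)\ot H^*(C)\big)^G\,.
\]
Part (a) of the proposition gives
\[
  F \ \approx \ \bQ\cdot1 \ \op \ \bQ\cdot x \ \op \ R\,,\qquad R=\bigoplus_jR^j\,.
\]

By parts (b) and (d), $R$ vanishes in degrees less than $\min(k,5)$. Since $k\le8$, we have $2\min(k,5)>k$. So a homogeneous tensor of degree at most $k$ in $F^{\ot n}$ has at most one factor in $R$. Suppose that it has one, and that its degree is even. Then that factor has even degree. By part (b) the factor lies in $R^k$, and so all the other factors are scalars.

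The symmetric tensors in $1$ and $x$ alone are spanned by the powers of $\theta$. We conclude that
\[
  S^{2j}=\bQ\,\theta^j\quad\hbox{for } j<m\,,\qquad
  S^{k}\simeq\bQ\,\theta^m\op R^k\,.
\]
Hence $P^{2j}(W)^\Gamma=0$ for $0<j<m$, and $P^k(W)^\Gamma\simeq R^k$. By \eqref{E:HL},
\[
  H^k(X) \ = \ H^k(W)^\Gamma \ \simeq \ \bQ(-m)\op R^k\,,
\]
which has Hodge numbers $\bh$ by part (c).
\end{proof}

\begin{remark}\label{R:ten}
The hypothesis $k\le8$ was used only to exclude products of two odd--degree elements of $R$. Our blocks give no control of $R^5$, and $\bigwedge^2R^5$ contributes to $S$ in degree ten. The same proof would treat $h^{m,m}=1$ in any weight $2m$, given data as in Proposition \ref{P:sum} with $R^j=0$ for all odd $j\le m$. We do not know whether such data exist for $m\ge5$.
\end{remark}

\subsection{Primitive Hodge numbers}\label{S:prim}

The proof of Theorem \ref{T:prim} divides into three cases.

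\subsubsection*{Case 1: weight two}

Apply Theorem \ref{T:one} to the vector $(h^{2,0},h^{1,1}+1,h^{0,2})$.

\subsubsection*{Case 2: even weight $k=2m\ge4$}

Apply Theorem \ref{T:two'} to the vector obtained from $\bh$ by replacing its middle entry with $2$. The resulting variety $X$ has $H^{k-2}(X)\simeq\bQ(1-m)^{\op2}$. So its primitive Hodge numbers of weight $k$ are $h^{p,q}$ for $p\ne q$, and zero for $p=q$. It remains to show that the middle primitive number can be raised by one without changing the others.

First blow up a point. Since $m\ge2$, this adds one to both $h^{m,m}$ and $h^{m-1,m-1}$. Then blow up a linear subspace $\bP^{m-1}$ of the exceptional divisor $\bP^{n-1}$. This centre has codimension $n-m+1\ge m+2$. By \eqref{E:blowup}, the second blow--up adds $m$ to $h^{m,m}$ and $m-1$ to $h^{m-1,m-1}$. Neither blow--up changes a Hodge number with $p\ne q$. Performing this pair of blow--ups $h^{m,m}$ times gives the required variety.

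\subsubsection*{Case 3: odd weight}

Here the classes of type $(j,j)$ play no role, and diagonal group actions of the kind used in \cite{CH07} and \cite[\S3]{Sch15} suffice. For $p>q\ge0$ with $p+q=k$, let $G_{p,q}\subset\mu^k$ be the kernel of the character
\[
  \chi(\zeta_1,\ldots,\zeta_k) \ = \ \zeta_1\cdots\zeta_p\,\zeta_{p+1}^{-1}\cdots\zeta_k^{-1}\,.
\]
The monomials in the $dz_s$ and $d\bar z_s$ form a basis of $H^*(E^k,\bC)$ consisting of eigenvectors for $\mu^k$. A monomial is invariant under $G_{p,q}$ if and only if its character is a power of $\chi$. The trivial character occurs only in even degrees, and $\chi^2$ does not occur. The characters $\chi^{\pm1}$ occur only on
\[
  dz_1\wedge\cdots\wedge dz_p\wedge d\bar z_{p+1}\wedge\cdots\wedge d\bar z_k
\]
and its conjugate. So the odd part of $H^*(E^k)^{G_{p,q}}$ has dimension two and type $(p,q)+(q,p)$.

Let $Z$ be the product of $\bP^n$ and of $h^{p,q}$ copies of $E^k$ for each $p>q$. Let $\Gamma$ be the product of the corresponding groups $G_{p,q}$. By the K\"unneth formula, $H^j(Z)^\Gamma=0$ for odd $j<k$, and $H^k(Z)^\Gamma$ has Hodge numbers $\bh$. The variety $X$ given by \eqref{E:free} then has $H^{k-2}(X)=0$. Thus $H^k(X)_\prim=H^k(X)$ has Hodge numbers $\bh$, and Theorem \ref{T:prim} is established. \qed

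\begin{thebibliography}{Sim04}

\bibitem[Ara16]{Ara16}
D.~Arapura, \emph{Geometric Hodge structures with prescribed Hodge numbers}, Recent Advances in Hodge Theory, London Math. Soc. Lecture Note Ser. 427, Cambridge Univ. Press, 2016, 414--421.

\bibitem[BH89]{BH89}
F.~Beukers and G.~Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989), 325--354.

\bibitem[CH07]{CH07}
S.~Cynk and K.~Hulek, \emph{Higher-dimensional modular Calabi--Yau manifolds}, Canad. Math. Bull. \textbf{50} (2007), 486--503.

\bibitem[FH91]{FH91}
W.~Fulton and J.~Harris, \emph{Representation Theory: A First Course}, Grad. Texts in Math. 129, Springer, 1991.

\bibitem[FL81]{FL81}
W.~Fulton and R.~Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}, Algebraic Geometry (Chicago, 1980), Lecture Notes in Math. 862, Springer, 1981, 26--92.

\bibitem[GM88]{GM88}
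M.~Goresky and R.~MacPherson, \emph{Stratified Morse Theory}, Ergeb. Math. Grenzgeb. (3) 14, Springer, 1988.

\bibitem[Kat96]{Kat96}
N.~Katz, \emph{Rigid Local Systems}, Ann. of Math. Stud. 139, Princeton Univ. Press, 1996.

\bibitem[PS19]{PS19}
M.~Paulsen and S.~Schreieder, \emph{The construction problem for Hodge numbers modulo an integer}, Algebra Number Theory \textbf{13} (2019), 2427--2434.

\bibitem[Sch15]{Sch15}
S.~Schreieder, \emph{On the construction problem for Hodge numbers}, Geom. Topol. \textbf{19} (2015), 295--342.

\bibitem[Ser58]{Ser58}
J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium Internacional de Topolog\'ia Algebraica, Mexico City, 1958, 24--53.

\bibitem[Sim04]{Sim04}
C.~Simpson, \emph{The construction problem in K\"ahler geometry}, Different Faces of Geometry, Int. Math. Ser. 3, Springer, 2004, 365--402.

\bibitem[Voi02]{Voi02}
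C.~Voisin, \emph{Hodge Theory and Complex Algebraic Geometry I}, Cambridge Stud. Adv. Math. 76, Cambridge Univ. Press, 2002.

\end{thebibliography}

\end{document}
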